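\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dow}{{\downarrow}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\nxt}{{\rightarrow}}
\newcommand{\prv}{{\leftarrow}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\rxp}{\ensuremath{\mathrm{regXPath}_{=}}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
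\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}

\title{The Decidability Frontier of XPath\\ on Data Trees of Bounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
XPath with data tests, all axes and Kleene star is undecidable even on trees of
bounded depth, so it has no complete axiomatization. We determine which
restrictions on documents of bounded depth remove this obstacle. The only
obstruction is a \emph{braid}: many disjoint chains of joins that run side by
side through many consecutive parts of a document. We give an algorithm that,
for a formula, a depth bound and a number $k$, either finds a model or certifies
that all models of that depth contain a $k$-braid. Consequently, a schema of
bounded depth has a decidable satisfiability problem, and a complete recursive
axiomatization, if and only if its documents omit some braid. B\'ar\'any,
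Boja\'nczyk, Figueira and Parys showed in 2012 that braids cause undecidability,
and left the converse open. Our proof combines Menger's theorem, factorization
forests, and reachability for counter machines with nested zero tests.
\end{abstract}

\section{Introduction}\label{sec:intro}

An XML document can be modelled as a \emph{data tree}, a finite ordered tree
whose nodes carry labels and data values. XPath navigates such a tree along
several axes, and it expresses joins through tests $\tup{\alpha=\beta}$, which ask
whether the paths $\alpha$ and $\beta$ lead to two nodes with the same value. An
optimizer needs to know when two expressions are equivalent, and would like to
have rules that rewrite one into the other.

Abriola, Descotte, Fervari and Figueira~\cite{ADFF} found a complete set of such
rules for the fragment whose only axis is `child', and asked what happens when
further axes are added. With all axes there is no complete system. Satisfiability
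is then undecidable~\cite{GF}, and since satisfiable expressions can be
enumerated, valid equivalences cannot. So one must restrict either the language
or the documents.

Restrictions of the language have been studied in depth. Much less is known about
restrictions of the documents. Boja\'nczyk and Lasota~\cite{BL} set the goal of
finding classes of data trees on which the whole language is decidable. Bounding
the depth is natural for XML, but it does not suffice, because a long list of
siblings already encodes computations. B\'ar\'any, Boja\'nczyk, Figueira and
Parys~\cite{BBFP} therefore studied documents of bounded depth through two
further parameters. They proved that bounded \emph{match width} gives
decidability and that unbounded \emph{braid width} gives undecidability. They
conjectured that the two conditions are complementary. This left open whether
anything other than braids can make XPath undecidable on these documents.

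\subsection{Contributions}

We show that nothing else can. We work with \rxp, which has all axes, Kleene
star, negation, and tests for equality and inequality of data.

Our main result is an algorithm (Theorem~\ref{thm:alg}). Given an expression and
bounds on depth and braid width, it either finds a model of that depth or
certifies that there is no model within both bounds. Together with a matching
lower bound, it gives a dichotomy. For a \emph{schema}, that is, a class of trees
of bounded depth defined by a constraint in \rxp, the following are equivalent
(Corollary~\ref{cor:schema}):
\begin{itemize}
\item the schema has bounded braid width;
\item satisfiability over the schema is decidable;
\item the node and path equivalences valid over the schema have a sound and
complete recursive axiomatization.
\end{itemize}
For classes that are not given by a constraint, bounded braid width characterizes
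those contained in a decidable class, and those with a computable bound on the
size of models (Theorem~\ref{thm:dichotomy}).

The idea of a braid, and of using it to simulate counters, is due to~\cite{BBFP}.
We use our own formulation of it, so we also prove the lower bound. The new part
is the upper bound. It does not go through match width, and we do not claim the
conjecture of~\cite{BBFP} about the equivalence of their two parameters. We prove
directly the kind of dichotomy at which that conjecture aims.

\subsection{Related Work}

Equational axiomatizations of XPath without data are due to ten Cate, Litak and
Marx~\cite{CLM}. With data, besides~\cite{ADFF}, there are axiomatizations of
hybrid extensions~\cite{AF}. Satisfiability is decidable for the
downward~\cite{Fdown}, forward~\cite{Fforw} and vertical~\cite{FS} fragments.
Guha, Manuel and Rishal~\cite{GMR} recently proved a dichotomy for extensions of
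two-variable logic on data words. These decidability results restrict the logic,
whereas ours restricts the models.

Our theorem has the same form as Seese's~\cite{Seese}, by which a class of graphs
with a decidable monadic second-order theory, with edge quantification, has
bounded treewidth. The frontier for XPath lies strictly beyond bounded treewidth
(Example~\ref{ex:braids}).

We use the translation of XPath into class automata from~\cite{BL}, where
decidability is also shown for bipartite data trees. Reducing data logics to
counter machines goes back to Boja\'nczyk et al.~\cite{BDMSS}. Nested zero tests
were used by Bj\"orklund and Boja\'nczyk~\cite{BB} for nested data, and by
Wu~\cite{Wu} for a restricted kind of class automata. Here the automaton is
arbitrary. The nesting comes from a factorization forest of the model, once the
model has been reordered along small cuts.

\subsection{Organization}

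The logic, braids and the results we quote are presented in \S\ref{sec:prelim}.
In \S\ref{sec:dichotomy} we derive the dichotomy from two statements about data
words. The first, a lower bound, is proved in \S\ref{sec:lower}. The second is
the algorithm of \S\ref{sec:upper}, which goes through wirings
(\S\ref{sub:wirings}), cuts (\S\ref{sub:cuts}) and counter machines
(\S\ref{sub:machines} and \S\ref{sub:end}). Open problems are listed in
\S\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Syntax of \rxp.}
Fix a countably infinite set $\A$ of labels. Path expressions $\alpha,\beta$ and
node expressions $\varphi,\psi$ are given by
\begin{align*}
\alpha,\beta &::= \eps \mid \dow \mid \upw \mid \nxt \mid \prv \mid [\varphi]
   \mid \alpha\beta \mid \alpha\cup\beta \mid \alpha^*,\\
\varphi,\psi &::= a \mid \neg\varphi \mid \varphi\wedge\psi \mid \tup{\alpha}
   \mid \tup{\alpha=\beta} \mid \tup{\alpha\neq\beta} \qquad (a\in\A).
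\end{align*}
We write $\alpha^+$ for $\alpha\alpha^*$ and $\Rightarrow$ for implication.

\paragraph{Data trees and semantics.}
A \emph{data tree} is a finite tree with ordered siblings, in which each node has
a finite set of labels and one value from an infinite domain. The root has
depth~$0$.

Path expressions denote binary relations on nodes. The atoms
$\eps,\dow,\upw,\nxt,\prv$ denote identity, child, parent, next sibling and
previous sibling. The test $[\varphi]$ is the identity on the nodes satisfying
$\varphi$. The operations are composition, union and reflexive-transitive
closure. A node satisfies $\tup{\alpha}$ if $\alpha$ relates it to some node. It
satisfies $\tup{\alpha=\beta}$, respectively $\tup{\alpha\neq\beta}$, if $\alpha$
and $\beta$ relate it to nodes with equal, respectively different, values. A tree
is a \emph{model} of $\varphi$ if its root satisfies $\varphi$.

An equivalence $\varphi\equiv\psi$ or $\alpha\equiv\beta$ is \emph{valid} over a
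class if both sides have the same denotation in each of its trees. A
\emph{recursive axiomatization} is a proof system with finite, effectively
checkable proofs, such as equational logic over a decidable set of axioms.

\paragraph{Data words.}
A \emph{data word} is a nonempty finite sequence of positions with labels and
values. On words we use only the axes $\nxt$ and $\prv$, for the next and
previous position, and we evaluate expressions at the first position. Every
regular property of the sequence of labels is expressible, by transcribing a
regular expression. We write $\lin(\Tt)$ for the data word that lists the nodes
of $\Tt$ in document order, that is, in preorder.

\begin{lemma}\label{lem:lin}
\leavevmode
\begin{enumerate}
\item From an expression $\varphi$ on words one can compute an expression on
trees that holds in $\Tt$ iff $\varphi$ holds in $\lin(\Tt)$.
\item From an expression $\varphi$ on trees and a number $\ell$, one can compute
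an expression on words whose models are, up to labels not occurring in $\varphi$,
the words $\lin(\Tt)$ for models $\Tt$ of $\varphi$ of depth at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, replace $\nxt$ by
$\dow[\neg\tup{\prv}]\cup[\neg\tup{\dow}]([\neg\tup{\nxt}]\upw)^*\nxt$, and
$\prv$ by the converse of this expression.

For item 2, record depths with fresh labels $D_0,\dots,D_\ell$. Being the depth
sequence of a tree is a regular property. Let $D_{>i}=\bigvee_{j>i}D_j$. Replace
$\dow$ by $\bigcup_{i<\ell}[D_i](\nxt[D_{>i}])^*\nxt[D_{i+1}]$, replace $\nxt$ by
$\bigcup_{i\geq1}[D_i](\nxt[D_{>i}])^*\nxt[D_i]$, and replace $\upw$ and $\prv$
by the converses.
\end{proof}

\paragraph{Braids.}
A \emph{zoning} of a data word is a sequence $Z_1,\dots,Z_k$ of nonempty
intervals, called \emph{zones}, each beginning right after the preceding one
ends. The zones need not cover the word.

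\begin{definition}\label{def:braid}
The vertices of the \emph{local graph} of a zoning $Z_1,\dots,Z_k$ are the
positions in the zones and the pairs $(d,i)$, where $d$ is a value and
$1\leq i<k$. Consecutive positions are adjacent, and $(d,i)$ is adjacent to every
position of $Z_i\cup Z_{i+1}$ with value $d$.

For $k\geq2$, a \emph{$k$-braid} is a zoning with $k$ zones, together with $k$
vertex-disjoint paths from $Z_1$ to $Z_k$ in its local graph. These paths are its
\emph{threads}. The \emph{braid width} of a word is the largest $k$ for which it
has a $k$-braid, or $1$ if it has none. The braid width of a tree $\Tt$ is that
of $\lin(\Tt)$.
\end{definition}

Thus a thread may walk along the word or follow a join, but a join may not skip a
zone. Labels play no role in the definition.

\begin{observation}[Trimming]\label{obs:trim}
Consider a sequence of positions from $Z_1$ to $Z_k$ in which the zone index
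grows by at most one at each move. For all $s<t$, it has a segment that starts in
$Z_s$, ends in $Z_t$, and otherwise stays strictly between these two zones. To
obtain it, take the first visit to $Z_t$ and the last earlier visit to a zone of
index at most $s$. In particular, any $k'\geq2$ consecutive zones of a braid
carry a $k'$-braid.
\end{observation}

\begin{example}\label{ex:braids}
\leavevmode
\begin{enumerate}
\item If the same $k$ values occur in each of $k$ consecutive zones, in any
order, there is a $k$-braid with one thread per value.
\item A word without repeated values has no $2$-braid, since only one thread can
pass from $Z_1$ to $Z_2$.
\item If $w_1,\dots,w_m$ have no $k$-braid, then $w_1\cdots w_m$ has no
$mk$-braid, whatever values the $w_i$ share. Indeed, among $mk$ zones some $k$
consecutive ones lie inside one $w_i$.
\item If moreover the $w_i$ share no values, then $w_1\cdots w_m$ has no
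$(k+2)$-braid, however large $m$ is. Only one thread can pass from $w_i$ to
$w_{i+1}$, so all zones except the first and the last lie inside one $w_i$.
\end{enumerate}
By items 2 and 3, a list of distinct values followed by any permutation of it has
no $4$-braid. The graphs formed by consecutive positions and equal values in such
words have unbounded treewidth.
\end{example}

\paragraph{Results used.}
Besides Menger's theorem and the undecidability of halting for two-counter
machines~\cite{Minsky}, we use three published results.

A \emph{class automaton} on words consists of a nondeterministic letter-to-letter
transducer, with output alphabet $\Gamma$, and a regular language over
$\Gamma\times\{0,1\}$, its \emph{class condition}. A \emph{class} of a data word
is the set of all positions that carry one value. The automaton accepts a data
word if the transducer has an output on its labels such that, for every class,
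marking the positions of that class in the output gives a word in the class
condition.

\begin{theorem}[Boja\'nczyk and Lasota~\cite{BL}]\label{thm:BL}
From a node expression of \rxp\ one can compute a class automaton that accepts
exactly the data words satisfying it.
\end{theorem}

Let $h:\Lambda^*\to S$ be a morphism into a finite monoid. A \emph{factorization
forest} of a nonempty word is an ordered tree whose leaves are its positions, in
order. Each inner node has at least two children. If it has more than two, then
$h$ maps the factors below all its children to one and the same idempotent.

\begin{theorem}[Simon~\cite{Simon}]\label{thm:Simon}
Every nonempty word has a factorization forest of height at most $9|S|$.
\end{theorem}

A \emph{priority counter machine} has finitely many states, and counters
$1,\dots,n$ ranging over $\mathbb N$. A transition changes the state and may
increment a counter, decrement a nonzero counter, or test that the counters
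$1,\dots,i$ are \emph{all} zero.

\begin{theorem}[Reinhardt~\cite{Reinhardt}]\label{thm:Reinhardt}
It is decidable whether a priority counter machine can go from a given state with
all counters zero to another given state with all counters zero.
\end{theorem}

\section{The Dichotomy}\label{sec:dichotomy}

Everything in this section follows from two statements about words. Their proofs
occupy \S\ref{sec:lower} and \S\ref{sec:upper}.

\begin{proposition}[Lower bound]\label{prop:lower}
From a two-counter machine $N$ and a finite set $A_0\subseteq\A$, one can compute
an expression $\varphi_N$ on words with these properties.
\begin{enumerate}
\item If $\varphi_N$ has a model, then $N$ halts.
\item If $N$ halts, there is $k$ such that every data word with a $k$-braid
becomes a model of $\varphi_N$ after changing labels outside $A_0$.
\end{enumerate}
\end{proposition}

\begin{lemma}[Main lemma]\label{lem:main}
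There is an algorithm that, given an expression $\varphi$ on words and $k\geq2$,
answers `yes' if $\varphi$ has a model without a $k$-braid, and `no' if $\varphi$
has no model. It terminates on all inputs.
\end{lemma}

\begin{theorem}\label{thm:alg}
There is an algorithm that, given a node expression $\varphi$ of \rxp\ and
numbers $\ell$ and $k\geq2$, either returns a model of $\varphi$ of depth at most
$\ell$, or correctly reports that $\varphi$ has no model of depth at most $\ell$
and braid width less than $k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} to the expression given by Lemma~\ref{lem:lin}(2). If
the answer is `no', make the report. If it is `yes', a model of depth at most
$\ell$ exists, and exhaustive search finds one.
\end{proof}

A class of data trees \emph{constrains finitely many labels} if, for some finite
$A_0\subseteq\A$, membership in it is unaffected by changing labels outside
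$A_0$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\Cc$ be a class of data trees of bounded depth that constrains finitely many
labels. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Cc$ has bounded braid width.
\item[(b)] There is a computable $f$ such that every node expression of size $n$
with a model in $\Cc$ has a model, not necessarily in $\Cc$, with at most $f(n)$
nodes.
\item[(c)] $\Cc$ is contained in a class of data trees over which satisfiability
is decidable.
\item[(d)] $\Cc$ is contained in a class of data trees whose valid node
equivalences have a sound and complete recursive axiomatization.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and fix $\ell$ and $k\geq2$ such that all trees in $\Cc$ have depth
at most $\ell$ and braid width less than $k$. Up to renaming labels there are
finitely many expressions of size $n$. Run the algorithm of Theorem~\ref{thm:alg}
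on all of them, and let $f(n)$ bound the sizes of the trees returned. This
gives~(b).

For (c), enumerate the node expressions as $\varphi_1,\varphi_2,\dots$ We accept
or reject each in turn, collecting some trees on the way. If a tree already
collected satisfies $\varphi_n$, accept $\varphi_n$. Otherwise, run the algorithm
on the conjunction of $\varphi_n$ with the negations of all expressions rejected
so far. If it returns a tree, collect that tree and accept $\varphi_n$. If not,
reject $\varphi_n$.

By induction, no rejected expression has a model in $\Cc$. Nor is it satisfied by
a tree collected earlier or later. Let $\Dd$ consist of $\Cc$ and all collected
trees. Then the expressions satisfiable in $\Dd$ are exactly the accepted ones,
which form a decidable set.

Next, (c) implies (d). An equivalence $\varphi\equiv\psi$ is valid over $\Dd$ iff
$\tup{\dow^*[(\varphi\wedge\neg\psi)\vee(\psi\wedge\neg\varphi)]}$ has no model
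in $\Dd$. So the valid equivalences form a decidable set, and they can be taken
as axioms.

Finally, suppose that (a) fails. Transfer $\varphi_N$ from
Proposition~\ref{prop:lower} to trees by Lemma~\ref{lem:lin}(1). By
Observation~\ref{obs:trim}, $\Cc$ contains $k$-braids for every $k\geq2$. Hence
$\varphi_N$ has a model in $\Cc$ if $N$ halts, and no model at all if it does
not. Under (b), halting would be decidable. Under (d), we could enumerate the
non-halting machines, by searching for proofs that
$\neg\tup{\upw}\wedge\varphi_N$ is equivalent to $\neg\tup{\eps}$. Both are
impossible.
\end{proof}

A \emph{schema} is the class of all models of depth at most $\ell$ of a fixed
node expression $\theta$. Such an expression can state a DTD, unary keys and
unary foreign keys, among other constraints. For schemas there is no need to
enlarge the class.

\begin{corollary}\label{cor:schema}
For a schema $\Cc$, the following are equivalent: $\Cc$ has bounded braid width;
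satisfiability over $\Cc$ is decidable; the node and path equivalences valid over
$\Cc$ have a sound and complete recursive axiomatization.
\end{corollary}

\begin{proof}
Suppose that the braid width is less than $k$, and apply Theorem~\ref{thm:alg} to
$\theta\wedge\varphi$. A returned tree belongs to $\Cc$, and a negative report
excludes all of $\Cc$. So satisfiability over $\Cc$ is decidable.

Validity of node equivalences is then decidable as above. The same holds for
paths, because $\alpha\equiv\beta$ is valid over $\Cc$ iff
$\tup{\alpha[a]}\equiv\tup{\beta[a]}$ is, for a label $a$ occurring in none of
$\alpha,\beta,\theta$. The remaining implication is
(d)$\,\Rightarrow\,$(a) of Theorem~\ref{thm:dichotomy}.
\end{proof}

\section{Braids Simulate Counters}\label{sec:lower}

We prove Proposition~\ref{prop:lower}. Each zone will hold one instruction, and
each unit of a counter will travel along its own thread.

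\paragraph{Programs.}
A \emph{program} is a finite directed graph with an initial and a final vertex.
Its edges carry instructions $\inc_c$, $\dec_c$, $\zero_c$ for $c\in\{1,2,3\}$,
or $\mathsf{skip}$. Let the counters range over the integers, starting at $0$. A
path from the initial to the final vertex is \emph{balanced} if each counter $c$
is $0$ at every $\zero_c$ and at the end.

We may assume that $N$ starts with empty counters and empties them before
halting. Turn $N$ into a program by using $\zero_c$ for the branch `$c$ is zero',
and
\[
\dec_c\;(\dec_c\,\inc_3)^*\;\zero_c\;(\inc_c\,\dec_3)^*\;\zero_3
\]
for the branch `$c$ is positive, decrement it'. This sequence can be completed
only if $c\geq1$, and its net effect is to subtract one from $c$. Add a
$\mathsf{skip}$ loop at the final vertex. If the program has a balanced path,
then $N$ halts. If $N$ halts, there is a balanced path on which no counter is
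ever negative.

\paragraph{The expression.}
We use finitely many labels outside $A_0$ to record the following. The whole word
is divided into zones, whose first positions are marked alternately by $B_1$ and
$B_0$. Each zone carries an edge of the program. Some positions have a
\emph{colour} $c\in\{1,2,3\}$, and each coloured position has exactly one
\emph{entry} and one \emph{exit}. An entry is one of \textsf{start},
\textsf{left}, \textsf{right}, $\mathsf{link}_0$, $\mathsf{link}_1$. An exit is
one of \textsf{stop}, \textsf{left}, \textsf{right}, $\mathsf{link}_0$,
$\mathsf{link}_1$.

The expression $\varphi_N$ requires this format, and the following conditions for
each colour $c$.
\begin{enumerate}
\item[(L1)] The edges on the zones form a path from the initial to the final
vertex.
\item[(L2)] A zone has exactly one position of colour $c$ with entry
\textsf{start} if its instruction is $\inc_c$, and none otherwise. The same holds
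for exit \textsf{stop} and $\dec_c$. A zone with instruction $\zero_c$ has no
position of colour $c$.
\item[(L3)] Position $x$ has colour $c$ and exit \textsf{right} iff $x+1$ has
colour $c$ and entry \textsf{left}. Symmetrically, $x$ has colour $c$ and exit
\textsf{left} iff $x-1$ has colour $c$ and entry \textsf{right}. Positions outside
the word count as uncoloured.
\item[(L4)] For $\pi\in\{0,1\}$, every position satisfies
\[
\bigl(O\Rightarrow\tup{\eps=\alpha_\pi[I]}\wedge\neg\tup{\eps=\alpha_\pi[O]}\bigr)
\ \wedge\
\bigl(I\Rightarrow\tup{\eps=\alpha_\pi[O]}\wedge\neg\tup{\eps=\alpha_\pi[I]}\bigr).
\]
Here $O$ says `colour $c$ and exit $\mathsf{link}_\pi$', $I$ says `colour $c$ and
entry $\mathsf{link}_\pi$', and
$\alpha_\pi=(\nxt[\neg B_\pi])^+\cup([\neg B_\pi]\prv)^+$.
\end{enumerate}
The format and (L1)--(L3) are regular properties of the labels. The marks $B_\pi$
cut the word into intervals of at most two zones, and $\alpha_\pi$ relates the
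distinct positions of one such interval. Within each interval, (L4) matches the
$O$-positions bijectively with the $I$-positions, by equality of values.

\paragraph{Verification of item 1.}
In a model, (L3) and (L4) give a bijection from the positions of colour $c$ whose
exit is not \textsf{stop} to those whose entry is not \textsf{start}. So the
positions of colour $c$ split into cycles and paths, each path leading from a
\textsf{start} to a \textsf{stop}. Every move stays in its zone or goes to an
adjacent one, so no path passes a zone with instruction $\zero_c$. By (L2), each
maximal sequence of zones without $\zero_c$ has as many $\inc_c$ as $\dec_c$. The
path in (L1) is therefore balanced, and $N$ halts.

\paragraph{Verification of item 2.}
Take a balanced path of length $k\geq2$ on which no counter is negative. Given a
$k$-braid, enlarge $Z_1$ and $Z_k$ so that the zones cover the word. Mark $Z_i$
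with $B_{i\bmod 2}$ and with the $i$-th edge of the path.

Match the instructions $\inc_c$ bijectively with later instructions $\dec_c$, so
that no matched pair encloses a $\zero_c$. There are at most $k$ pairs in all, so
each can have its own thread. For a pair in zones $Z_s$ and $Z_t$, trim its thread
to run from $Z_s$ to $Z_t$ and give its positions colour $c$. Set the entries and
exits according to the moves of the thread, recording a passage through $(d,i)$
as $\mathsf{link}_{i\bmod2}$. Then (L1)--(L3) hold by construction, and (L4) holds
because each vertex $(d,i)$ is used at most once. This proves
Proposition~\ref{prop:lower}.

\section{Deciding Satisfiability Without Braids}\label{sec:upper}

We now prove Lemma~\ref{lem:main}. The input $\varphi$, $k$ is fixed throughout.

\subsection{Wirings}\label{sub:wirings}

An \emph{arc} of a data word is a pair $(x,y)$ of positions, with $x<y$, that are
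consecutive occurrences of one value. We first replace $\varphi$ by conditions on
individual arcs.

A \emph{wiring system} consists of a finite alphabet $\Lambda$, a set of
\emph{out-letters} and a set of \emph{in-letters} (which may overlap), a morphism
$h:\Lambda^*\to S$ into a finite monoid, and sets $F\subseteq S$ and
$R\subseteq\Lambda\times S\times\Lambda$.

In a word $v\in\Lambda^+$, a position with an out-letter has an \emph{out-port},
and a position with an in-letter has an \emph{in-port}. A pair $(x,y)$ with $x<y$
is a \emph{legal arc} if $x$ has an out-port, $y$ has an in-port, and
$(v_x,h(v_{x+1}\cdots v_{y-1}),v_y)\in R$. Such an arc \emph{uses} these two
ports. A \emph{fragment} is a word $v\in\Lambda^+$ with a set of legal arcs that
uses each port at most once. The unused ports are \emph{open}. A \emph{solution}
is a fragment with no open ports and with $h(v)\in F$.

\begin{lemma}\label{lem:wiring}
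From $\varphi$ one can compute a wiring system such that every model of $\varphi$
gives a solution with the same positions and arcs, and every solution gives a
model of $\varphi$.
\end{lemma}

\begin{proof}
Take the class automaton of Theorem~\ref{thm:BL}, and a deterministic automaton
$\mathcal B$ for its class condition. A letter of $\Lambda$ consists of a symbol
of $\Gamma$, a state of $\mathcal B$, and two bits that say whether it is an
in-letter and whether it is an out-letter. Write $q_x$ for the state at position
$x$. It is meant to be the state in which $\mathcal B$ arrives at $x$ when the
class of $x$ is marked.

Let $L\subseteq\Lambda^+$ be the regular language defined by three conditions.
\begin{itemize}
\item The $\Gamma$-symbols form an output of the transducer on some input.
\item If $x$ has no in-port, then $\mathcal B$ reaches $q_x$ from its initial
state by reading the positions before $x$ unmarked.
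\item If $x$ has no out-port, then $\mathcal B$ accepts from $q_x$ by reading $x$
marked and all later positions unmarked.
\end{itemize}
Choose $h$ and $F$ so that $L=h^{-1}(F)$ and $h$ determines the action of
unmarked words on $\mathcal B$. Choose $R$ so that $(x,y)$ is legal when
$\mathcal B$ goes from $q_x$ to $q_y$ by reading $x$ marked and the positions
strictly between $x$ and $y$ unmarked.

An accepting computation on a data word gives a solution, by writing the intended
states and giving ports to the ends of the arcs. Conversely, the arcs of a
solution form disjoint increasing chains. Give each chain, and each isolated
position, a value of its own. For every class, the states written on it then
assemble into an accepting run of $\mathcal B$.
\end{proof}

We fix this wiring system. The \emph{type} of an out-port at $x$ is
$(\outp,v_x,s)$, where $s$ is the image under $h$ of the suffix after $x$. The
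type of an in-port at $y$ is $(\inp,v_y,s)$, where $s$ is the image of the prefix
before $y$. There are finitely many types. The \emph{profile} of a fragment is
the pair formed by $h(v)$ and the multiset of types of its open ports. An interval
of a fragment is regarded as a fragment, with the arcs that have both ends in it.

\subsection{Cuts}\label{sub:cuts}

Consider a zoning of a data word or of a fragment. Its \emph{edges} are the
\emph{steps} $(x,x+1)$ and the arcs that have both ends in the zones. A step and
an arc with the same ends count as different edges. An arc is \emph{long} if a
whole zone lies strictly between its ends, and \emph{short} otherwise. A
\emph{cut} is a set $Y$ of positions of the zones that contains the first zone
and is disjoint from the last. An edge \emph{crosses} $Y$ if exactly one of its
ends is in $Y$.

\begin{lemma}\label{lem:cut1}
In a data word without a $k$-braid, every zoning with $k$ zones has a cut crossed
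by fewer than $2k^2$ steps and short arcs in total.
\end{lemma}

\begin{proof}
By Menger's theorem, some set $X$ of at most $k-1$ vertices of the local graph
meets all paths from $Z_1$ to $Z_k$. Let $Y$ consist of $Z_1$ and the positions
reachable from $Z_1\setminus X$ while avoiding $X$. This is a cut.

A crossing step has an end in $X$, so there are at most $2(k-1)$ crossing steps.
Likewise, at most $2(k-1)$ arcs have an end in $X$. Consider any other crossing
short arc, with value $d$ and with both ends in $Z_i\cup Z_{i+1}$. Then
$(d,i)\in X$, so there are at most $k-1$ possibilities for $d$. Every crossing
arc spans a crossing step, and distinct arcs with the same value span disjoint
sets of steps. Hence each such $d$ contributes at most $2(k-1)$ arcs. The total is
at most $4(k-1)+2(k-1)^2<2k^2$.
\end{proof}

We also need some control over long arcs. Call a crossing edge \emph{harmless} if
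it is a long arc whose left end is in $Y$, and \emph{bad} otherwise. Put
\[
m=6k^2,\qquad K=km.
\]
A cut of a zoning with $K$ zones is \emph{thin} if it has fewer than $K$ bad
edges.

\begin{lemma}\label{lem:cut2}
In a data word without a $k$-braid, every zoning with $K$ zones has a thin cut.
\end{lemma}

\begin{proof}
Form a directed multigraph on the positions of $Z_1,\dots,Z_K$. Include each step
and each short arc in both directions, and each long arc from right to left only.
The directed edges that leave a cut correspond exactly to its bad edges. If no
cut is thin, the edge version of Menger's theorem gives $K$ edge-disjoint directed
paths from $Z_1$ to $Z_K$. Along them the zone index grows by at most one at each
move, so Observation~\ref{obs:trim} applies.

Group the zones into $k$ larger zones $W_j=Z_{(j-1)m+1}\cup\dots\cup Z_{jm}$. To
each pair $(a,j)$ with $1\leq a\leq m$ and $1\leq j<k$, assign a different one of
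the $K$ paths, and trim it to run from $Z_{(j-1)m+a}$ to $Z_{jm+a}$. The trimmed
path stays in $W_j\cup W_{j+1}$, so its arcs are short for the zoning
$W_1,\dots,W_k$.

Let $H_a$ be the undirected graph formed by the trimmed paths of the pairs
$(a,j)$, for $1\leq j<k$, and by the zones $Z_{(j-1)m+a}$ with their internal
steps, for $1\leq j\leq k$. It is connected, and it meets both $W_1$ and $W_k$.
An edge belongs to at most three of the graphs $H_a$: to one for each of its two
directions, and to one as a step inside a zone.

Apply Lemma~\ref{lem:cut1} to $W_1,\dots,W_k$. Every $H_a$ contains one of the
fewer than $2k^2$ steps and short arcs that cross the resulting cut. Hence
$m<6k^2$, a contradiction.
\end{proof}

\subsection{Machines that produce profiles}\label{sub:machines}

From now on, a \emph{machine} is a priority counter machine whose transitions may
also emit port types. It has an initial state, and final states that each carry
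an element of $S$. Consider a run from the initial state to a final state that
starts and ends with all counters zero. This run \emph{produces} the pair formed
by the element of the final state and the multiset of emitted types.

A machine is \emph{sound} if everything it produces is the profile of some
fragment. That fragment may contain braids. A machine \emph{covers} a fragment if
it produces its profile. Our aim is a sound machine that covers every solution
coming from a model without a $k$-braid.

We build machines from smaller ones. To \emph{call} $M$ means to run $M$ on the
lowest counters, intercept what it emits, and test that these counters are zero
when it reaches a final state. The counters of the caller are numbered after those
of every machine it calls. So the tests made by $M$, and the test at the end of
the call, have the permitted form.

\begin{lemma}[Concatenation]\label{lem:concat}
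From sound machines $M_1,M_2$ one can construct a sound machine $M_1M_2$ that
covers every fragment consisting of an interval covered by $M_1$ followed by an
interval covered by $M_2$.
\end{lemma}

\begin{proof}
The machine guesses $s_1,s_2\in S$, calls $M_1$ and then $M_2$, checks that they
end with $s_1$ and $s_2$, and ends with $s_1s_2$. It has a new counter for each
pair $(a,s)\in\Lambda\times S$. The in-ports of $M_1$ and the out-ports of $M_2$
are emitted unchanged. When $M_1$ emits $(\outp,a,s)$, the machine either emits
$(\outp,a,ss_2)$ or increments $(a,s)$. When $M_2$ emits $(\inp,b,s')$, it either
emits $(\inp,b,s_1s')$ or decrements some $(a,s)$ with $(a,ss',b)\in R$.

The counters are zero at the end, so the increments and decrements pair up. Such
pairings are exactly the ways of adding legal arcs from the first fragment to the
second. This gives both soundness and coverage.
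\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[Iteration]\label{lem:iter}
From a sound machine $M$ and an idempotent $e\in S$, one can construct a sound
machine $M^e$ that covers every fragment $u_1u_2\cdots u_{pK}$, with $p\geq1$,
such that:
\begin{enumerate}
\item[(I1)] $h(u_i)=e$ for all $i$, and $M$ covers every interval contained in a
single $u_i$;
\item[(I2)] for each $0\leq j<p$, the zoning $u_{jK+1},\dots,u_{jK+K}$ has a thin
cut.
\end{enumerate}
\end{lemma}

We call the $u_i$ \emph{factors}, and the group $u_{jK+1},\dots,u_{jK+K}$
\emph{window} $j$. An arc of the fragment is \emph{long} if a whole factor lies
strictly between its ends.

\subsubsection*{Insight into the construction}

Since $e$ is idempotent, the legality of a long arc does not depend on how many
factors it skips. Its out-port can wait in an ordinary counter for as long as
necessary.

Short arcs are different, because they have to be closed promptly. Enforcing this
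takes a zero test. If we generated the word from left to right, new short arcs
would already be pending when the old ones had to be tested, and these tests would
not be nested.

Thin cuts remove this overlap. We generate each window in two rounds: first the
positions in the cut, then the others. Between the rounds only boundedly many
short arcs are pending, and they fit in the finite control. So at that moment we
can test all the counters used for short arcs. The reordering could make us
generate the right end of a long arc before its left end. Such an arc is bad, so
this too happens only boundedly often in each window.

\subsubsection*{Formalization}

A \emph{shape} is a list of at most $2K$ \emph{blocks}, describing a window from
left to right. Each block has an element of $S$, a \emph{side} in $\{1,2\}$, and a
\emph{factor number} in $\{1,\dots,K\}$. The factor numbers are nondecreasing and
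take all $K$ values. For each factor number, the product of the elements of its
blocks is $e$.

An \emph{address} consists of a shape, one of its blocks, and a port type relative
to that block. There are finitely many addresses. The address of a port determines
the image under $h$ of the word between the port and the end of its factor or
window (for an out-port), or the beginning (for an in-port). For ports in
different blocks of one window, or in two consecutive windows, the addresses thus
determine whether they can be joined by a legal arc.

The counters of $M^e$ are ordered as follows. First come those of $M$. Next there
is a \emph{near} counter for each address of an out-port. Last there is a
\emph{far} counter $(a,s,i)$ for each $a\in\Lambda$, $s\in S$ and
$i\in\{-1,0,1,\dots,K\}$. The finite control also holds a \emph{store}, which is a
multiset of at most $K$ addresses.

\paragraph{The main loop.}
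For each window, the machine guesses its shape and whether it is the last window,
and then does the following.
\begin{enumerate}
\item \emph{Round 1.} For each block of side $1$, from left to right, it calls $M$
and checks that $M$ ends with the element of that block.
\item It tests that the counters of $M$ and all near counters are zero. These form
an initial segment of the counters.
\item \emph{Round 2.} It treats the blocks of side $2$ as in round 1, and then
checks that the store is empty.
\item \emph{Shift.} It moves any number of units from counters $(a,s,i)$ with
$i<K$ to $(a,s,-1)$. After that, it moves any number of units from counters
$(a,s,K)$ to $(a,s,0)$.
\end{enumerate}
After the last window it enters a final state carrying $e$. Whenever $M$ emits a
port, the machine applies one of four rules, chosen nondeterministically.

\paragraph{Rule 1. Open ports.}
It emits the type of the port relative to the whole word. This type is determined
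by the address and by whether the window is the first or the last.

\paragraph{Rule 2. Near arcs.}
For an out-port, it increments the near counter of its address. For an in-port, it
decrements a near counter whose address describes a port in a block further left,
with which the in-port forms a legal arc. In round 1, an address of side $2$ is
read as belonging to the preceding window. In all other cases an address is read
as belonging to the current window.

\paragraph{Rule 3. Bad arcs.}
In round 1, it puts the address of the port in the store. In round 2, it removes
from the store the address of a port with which the current port forms a legal
arc, in either direction.

\paragraph{Rule 4. Far arcs.}
For an out-port with letter $a$ and factor number $i$, it increments $(a,s,i)$,
where $s$ is the image of the part of the factor after the port. For an in-port
with letter $b$ and factor number $i'$, let $s'$ be the image of the part of the
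factor before the port. It decrements some $(a,s,i)$ such that
\[
i\leq i'-2\qquad\text{and}\qquad(a,\,s\,e\,s',\,b)\in R.
\]

\paragraph{Verification of soundness.}
Take a run that produces a pair. As $M$ is sound, each call gives a fragment with
the element of its block and with the emitted types as its open ports. Concatenate
these fragments in the left-to-right order prescribed by the shapes. Every factor
then has image $e$, and so does the whole word.

Let each unit of a near or far counter, and each entry of the store, stand for the
port that created it. Add an arc whenever Rule 2, 3 or 4 consumes one. All of them
are consumed by the end of the run. Hence no port is used twice, and the open ports
are exactly those emitted by Rule 1. It remains to see that the new arcs are legal.

For Rule 3 this is checked explicitly, since both ports are in the same window. For
Rule 2, the zero test ensures that addresses are read in the correct window. In
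round 2, every near unit was created in that same round. In round 1, every near
unit was created in that round or in round 2 of the preceding window.

For Rule 4 we use the following invariant:
\begin{quote}
during window $j$, a unit of $(a,s,i)$ stands for a port in a factor $u_n$ with
$n\leq jK+i$.
\end{quote}
It holds when the unit is created, and it survives the passage to window $j+1$ if
the unit is not moved. A unit moved to index $-1$ has $n\leq(j+1)K-1$, and a unit
moved to index $0$ has $n\leq(j+1)K$. So the invariant is preserved. An in-port
that consumes the unit lies in $u_{jK+i'}$, with $jK+i'\geq n+2$. At least one
whole factor therefore lies between the two ports, and the word between them has
image $s\,e\,s'$. The arc is legal.

\paragraph{Verification of coverage.}
Take a fragment satisfying (I1) and (I2), and fix a thin cut in each window. Give
side $1$ to the positions in these cuts and side $2$ to the others. The blocks are
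the maximal intervals that lie in one factor and on one side. Each window has fewer
than $K$ crossing steps, and hence at most $2K$ blocks. Let the machine guess these
shapes. By (I1), each call of $M$ can produce the profile of its block. At each
shift, let the machine move all the units it can.

Apply Rule 1 to the open ports of the fragment. Every other emitted port belongs to
an arc between two different blocks. In window $j$, say that positions of side $1$
have \emph{stage} $j$ and positions of side $2$ have stage $j+1$. A stage is thus
what is generated between two consecutive tests of the near counters. Its blocks
are generated from left to right. There are four cases for an arc.
\begin{itemize}
\item Both ends have the same stage. Use Rule 2. The left end is generated first,
and its unit is consumed before the next test.
\item The ends are in one window, on different sides, and the arc is bad. Use
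Rule 3. There are fewer than $K$ such arcs in the window, so the store suffices.
\item The ends are in one window, on different sides, and the arc is harmless. Its
left end is generated in round 1 and its right end in round 2. The arc is long, so
Rule 4 applies.
\item The ends are in different windows and have different stages. The last factor
of a window has side $2$, and the first factor of the next has side $1$, so these
two factors have the same stage. The arc is therefore long. Use Rule 4. When the
right end is generated, the unit has index $-1$, unless the left end is in the last
factor of the preceding window. In that case the unit has index $0$, and $i'\geq2$
because the arc is long. Either way $i\leq i'-2$.
\end{itemize}
All tests succeed and all counters end at zero, so this run produces the profile
of the fragment. This proves Lemma~\ref{lem:iter}.\qed

\subsection{Proof of the main lemma}\label{sub:end}

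We define sound machines $M_0,M_1,\dots$ The machine $M_0$ guesses a letter $a$,
emits the types of the ports of the one-letter word $a$, and ends with $h(a)$. The
machine $M_r$ chooses nondeterministically a concatenation, in the sense of
Lemma~\ref{lem:concat}, of between $1$ and $K+2$ machines. Each of these is either
$M_{r-1}$ or $(M_{r-1})^e$ for some idempotent $e$. There are finitely many choices,
so $M_r$ can be constructed effectively. It is sound by Lemmas~\ref{lem:concat}
and~\ref{lem:iter}.

Suppose that $\varphi$ has a model without a $k$-braid. Take the corresponding
solution from Lemma~\ref{lem:wiring}, and a factorization forest of its word of
height at most $9|S|$. Define the \emph{level} of a step $(x,x+1)$ as the height,
in the forest, of the lowest common ancestor of $x$ and $x+1$. An interval has
\emph{rank at most $r$} if all steps inside it have level at most $r$. This
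property passes to subintervals.

\begin{lemma}\label{lem:rank}
The machine $M_r$ covers every interval of rank at most $r$ of this solution.
\end{lemma}

\begin{proof}
We use induction on $r$. Intervals of rank $0$ are single positions. Let $r\geq1$.
If the interval has no step of level $r$, it is covered by $M_{r-1}$ and so by
$M_r$. Otherwise, split it at all steps of level $r$, as
$u_0u_1\cdots u_nu_{n+1}$ with $n\geq0$. Every $u_i$ has rank at most $r-1$, so
$M_{r-1}$ covers it and all its subintervals.

The steps at which we split all belong to one node of the forest. Indeed, two
different nodes of height $r$ are separated by a step of higher level. If $n\geq1$,
this node has at least three children, and $u_1,\dots,u_n$ are among them. Hence
$h(u_1)=\dots=h(u_n)=e$ for an idempotent $e$.

Write $n=pK+q$ with $0\leq q<K$. If $p\geq1$, the interval $u_1\cdots u_{pK}$
satisfies (I1) for $M_{r-1}$. It satisfies (I2) by Lemma~\ref{lem:cut2}, since the
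solution has the same arcs as the model. So $(M_{r-1})^e$ covers it. The remaining
$q+2$ factors are covered by $M_{r-1}$. Thus the whole interval consists of at most
$K+2$ consecutive intervals, each covered by one of these machines, and $M_r$ covers
it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Construct $M_{9|S|}$ and delete its emitting transitions. Using
Theorem~\ref{thm:Reinhardt}, decide whether it can go from its initial state to a
final state carrying an element of $F$, with all counters zero at both ends. Answer
`yes' if it can, and `no' otherwise.

If $\varphi$ has a model without a $k$-braid, then by Lemma~\ref{lem:rank} the
machine produces the profile of a solution, and the answer is `yes'. Conversely, if
the answer is `yes', soundness gives a fragment without open ports whose image is in
$F$. By Lemma~\ref{lem:wiring}, $\varphi$ then has a model.
\end{proof}

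\section{Conclusions}\label{sec:conclusions}

On documents of bounded depth, braids account for all the undecidability of \rxp.
Large braids let a formula run counter machines with unrestricted zero tests.
Without them, a model can be generated in an order that makes the zero tests nested.
The only property of XPath used in the upper bound is Theorem~\ref{thm:BL}, so the
algorithm applies equally to class automata, and to every logic that translates
effectively into them.

Several questions remain open. The algorithm may return a model of larger braid
width than the given bound. This does not matter for schemas, but we do not know
whether satisfiability is decidable over the class of exactly those documents whose
braid width is less than $k$. We also do not know whether
Theorem~\ref{thm:Reinhardt} can be replaced by a tool of lower complexity, or
whether the frontier is the same for XPath without Kleene star.

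Finally, the lower bound holds for trees of any depth, but the upper bound does not
cover them. For such trees, zones along branches have to be considered as well as
zones in document order. Extending the dichotomy to them seems to us the main
remaining problem.

\end{document}
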